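\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}
\usepackage[margin=27truemm]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Multiplicity one for archimedean symmetric square periods}
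\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be $\R$ or $\C$. Let $\theta$ and $\theta'$ be exceptional representations of the metaplectic double covers of $\GL_n(F)$ and $\GL_m(F)$, where $m=n$ or $n+1$. We show that for every irreducible admissible representation $\pi$ of $\GL_n(F)$ there is, up to a scalar, at most one invariant linear form on $\pi\otimes\theta\otimes\theta'$. For $m=n$ this is the archimedean counterpart of a conjecture of Kable. The case $m=n+1$ yields the archimedean uniqueness of the trilinear forms in the Bump--Ginzburg integral for the symmetric square $L$-function. Both results follow from the symmetry of all bilinear forms on $\theta\otimes\theta'$ that are contravariant for the transpose.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be an archimedean local field and put $G_m=\GL_m(F)$. Let $\tilde G_m$ be a metaplectic double cover of $G_m$ in the sense of Kazhdan--Patterson \cite{KP}. We use the same twisting parameter for all $m$, so that $\tilde G_m$ is the preimage in $\tilde G_{m+1}$ of the upper left corner. Kazhdan and Patterson constructed small genuine representations of $\tilde G_m$, called exceptional or theta representations, which generalize the even Weil representation of $\tilde G_2$ (see \S\ref{sec:prelim}). The tensor product of two genuine representations descends to the linear group.

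Bump--Ginzburg \cite{BG} and Takeda \cite{Ta} represented the symmetric square $L$-function of $\GL_n$ by the integral of a cusp form against a theta function and a metaplectic Eisenstein series. The residue of this integral is a period against two theta functions. At each place one therefore meets invariant linear forms on
\[\pi\otimes\theta\otimes I(s)\qquad\text{and}\qquad \pi\otimes\theta\otimes\theta',\]
where $I(s)$ is induced from an exceptional representation of the Levi subgroup of type $(n-1,1)$.

Over $p$-adic fields, forms of the second kind were studied by Savin \cite{Sa} for $n=3$ and by Kable \cite{Kab} in general. Kable conjectured that they are unique for every irreducible $\pi$, and proved this in many cases. Yamana \cite{Ya} proved uniqueness for unitary $\pi$ and developed the $p$-adic theory of forms of the first kind. Kaplan \cite{Kap} investigated which $\pi$ admit a form of the second kind. These works depend on the Jacquet modules and derivatives of exceptional representations, and the lack of these tools at the archimedean places is already an obstacle in \cite{Ta}. Archimedean uniqueness is known for the Rankin--Selberg periods \cite{AG,SZ} and, by recent work of Chen--Sun--Weng \cite{CSW}, for the Asai periods. For symmetric square periods, the case $n=2$ is closely related to the Fourier--Jacobi models treated in \cite{SZ}. We know of no earlier archimedean uniqueness theorem for general $n$, even for unitary $\pi$ or for $s$ in general position.

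We work with Harish-Chandra modules. Write $\fg_m$ for the complexified Lie algebra of $G_m$ and $K_m$ for its standard maximal compact subgroup. Our main theorem holds without any assumption of unitarity or genericity.

\begin{thm}\label{thm:main}
Let $m\in\{n,n+1\}$, and let $\theta$ and $\theta'$ be exceptional representations of $\tilde G_n$ and $\tilde G_m$ respectively. Then every irreducible $(\fg_n,K_n)$-module $\pi$ satisfies
\[\dim\Hom_{\fg_n,K_n}(\pi\otimes\theta\otimes\theta',\C)\leq 1.\]
\end{thm}

The case $m=n+1$ controls the whole family $I(s)$, whose normalization is fixed in \S\ref{sec:induced}. Let $I^0(s)$ be the submodule of $I(s)$ generated by its lowest $\tilde K_n$-type.

\begin{thm}\label{thm:BG}
Let $n\geq2$. For $\pi$ and $\theta$ as above and for every $s\in\C$,
\[\dim\Hom_{\fg_n,K_n}(\pi\otimes\theta\otimes I^0(s),\C)\leq 1.\]
One has $I^0(s)=I(s)$ when $I(s)$ is irreducible, when $\operatorname{Re}s>n/2$, and for all $s$ outside a countable set which does not depend on $\pi$.
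\end{thm}

\begin{rem}
A continuous trilinear form on Casselman--Wallach representations is determined by its values on $K$-finite vectors. So both bounds also hold for continuous $G_n$-invariant trilinear forms on the smooth globalizations. The method is specific to archimedean fields, and we do not address the $p$-adic conjecture.
\end{rem}

Both theorems come from one symmetry statement. Extend the transpose $Z\mapsto Z^t$ complex linearly to $\fg_n$. Call a bilinear form $B$ on a $(\fg_n,K_n)$-module \emph{contravariant} if
\[B(Z\varphi,\varphi')=B(\varphi,Z^t\varphi'),\qquad B(k\varphi,\varphi')=B(\varphi,k^t\varphi')\qquad(Z\in\fg_n,\ k\in K_n).\]

\begin{thm}\label{thm:sym}
Let $\theta$ and $\theta'$ be exceptional representations of $\tilde G_n$ and $\tilde G_{n+1}$. Every contravariant bilinear form on the $(\fg_n,K_n)$-module $\theta\otimes\theta'$ is symmetric.
\end{thm}

The same computation restricts the representations which can occur when $m=n$. The hypothesis on the center below can always be arranged by twisting.

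\begin{thm}\label{thm:dual}
Let $\theta,\theta'$ be exceptional representations of $\tilde G_n$ on which the identity component of the center acts trivially. If $\pi$ is irreducible and $\Hom_{\fg_n,K_n}(\pi\otimes\theta\otimes\theta',\C)\neq0$, then $\pi\cong\pi^\vee$.
\end{thm}

We outline the proof of Theorem \ref{thm:sym}. Filter an exceptional representation starting from its lowest type. On the graded module the matrix of symbols of $\fg_m$ has square zero, and for $F=\R$ it also satisfies a first order equation of Dirac type (Lemma \ref{lem:rel}). This turns the theorem into a question about invariants of four matrices of square zero. For $F=\C$ the invariants are scalar valued, and a computation with traces suffices (Theorem \ref{thm:scalar}). For $F=\R$ the lowest types are spinors, and the invariants take values in a Clifford algebra. The main step is then the identity \eqref{eq:cayley}, which reduces all invariants to a commutative subalgebra (Theorem \ref{thm:cliff}).

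Deducing multiplicity one from symmetry under an anti-involution is the method of Gelfand--Kazhdan \cite{GK}. Lemma \ref{lem:GK} is an elementary algebraic form of the vector-valued criterion of \cite{CSW}. As in the work of Chen--Sun \cite{CS} and Lu \cite{Lu} on twisted periods, we use the transpose, which is insensitive to twisting by characters. The passage to graded modules is analogous to the Gaussian criterion of Li--Xiao--Yu \cite{LXY} and Li--Xiao \cite{LX}, who reduce the symmetry of equivariant distributions on a vector space to invariant theory.

Exceptional representations and their relations are discussed in \S\ref{sec:prelim}, and \S\ref{sec:inv} contains the invariant theory. In \S\ref{sec:sym} we deduce Theorem \ref{thm:sym}. The proofs of Theorems \ref{thm:main} and \ref{thm:BG} are completed in \S\ref{sec:induced}, and Theorem \ref{thm:dual} is proved in \S\ref{sec:dual}.

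\section{Preliminaries and notation}\label{sec:prelim}
Let $|\cdot|$ be the normalized absolute value of $F$, so that $|h|=h\bar h$ for $F=\C$. Let $M_mA_mN_m$ be the upper triangular subgroup of $G_m$. Here $M_m$ is the diagonal part of $K_m$, and $A_m$ consists of the positive diagonal matrices. A tilde denotes the preimage in $\tilde G_m$, and $A_mN_m$ is lifted canonically. Gothic letters denote complexified Lie algebras.

For $F=\C$ the cover is trivial, and we identify genuine representations with representations of $G_m$. For $F=\R$, let $C_m$ be the complex Clifford algebra with generators $\gamma_1,\dots,\gamma_m$ and relations $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Put $\gamma(p)=\sum p_i\gamma_i$. Then $\tilde K_m$ is the pin group generated by the elements $\epsilon\gamma(p)$ for unit vectors $p\in\R^m$. The constant $\epsilon\in\{1,\sqrt{-1}\}$ distinguishes the two Kazhdan--Patterson covers. We have
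\begin{equation}\label{eq:pin}
k\gamma(p)k^{-1}=\det(k)\,\gamma(kp)\qquad(k\in\tilde K_m).
\end{equation}
The irreducible genuine representations of $\tilde M_m$ are exactly the simple $C_m$-modules. They have dimension $2^{\lfloor m/2\rfloor}$. There is one for even $m$, and there are two, differing by $\operatorname{sgn}\det$, for odd $m$.

Let $\mu$ be an irreducible genuine representation of $\tilde M_m$, written as an element of $\Z^m$ when $F=\C$. For $\lambda\in\C^m$, let $J(\mu,\lambda)$ be the space of smooth $\tilde K_m$-finite functions $f$ on $\tilde G_m$ such that
\[f(\ell h\nu g)=\prod_i|h_i|^{\lambda_i}\,\mu(\ell)f(g)\qquad(\ell\in\tilde M_m,\ h\in A_m,\ \nu\in N_m).\]
Note that the induction is not normalized. The \emph{lowest type} $S$ of $J(\mu,\lambda)$ is the simple $C_m$-module $\mu$, viewed as a representation of $\tilde K_m$, if $F=\R$. It is the irreducible representation with extremal weight $\mu$ if $F=\C$. In both cases it occurs once. Let $J^0(\mu,\lambda)$ be the submodule that it generates. We need the following standard facts.

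\begin{thm}\label{thm:std}\leavevmode
\begin{enumerate}[(i)]
\item If $\operatorname{Re}(\lambda_i-\lambda_{i+1})<1$ for all $i$, then $J^0(\mu,\lambda)$ is the unique irreducible submodule of $J(\mu,\lambda)$, and it is the image of the long intertwining operator. If $\operatorname{Re}(\lambda_i-\lambda_{i+1})>1$ for all $i$, then $J^0(\mu,\lambda)=J(\mu,\lambda)$. The same holds for principal series of standard Levi subgroups, with $i$ running over their simple roots.
\item For every $(\fg_m,\tilde K_m)$-module $V$, evaluation at $1$ identifies $\Hom_{\fg_m,\tilde K_m}(V,J(\mu,\lambda))$ with the space of $(\mathfrak a_m,\tilde M_m)$-maps from $V/\mathfrak n_mV$ to the inducing representation.
\item Every irreducible $(\fg_n,K_n)$-module carries a nondegenerate contravariant form.
\end{enumerate}
\end{thm}

Part (ii) is Casselman's Frobenius reciprocity \cite[\S3.8]{Wa}. Part (iii) says that $g\mapsto(g^t)^{-1}$ carries $\pi$ to $\pi^\vee$; see \cite[\S2.4]{AGS}. Part (i) is the Langlands quotient theorem \cite[Chapter 5]{Wa}, together with the fact that the long intertwining operator does not kill the lowest type. For the latter see \cite{Du} when $F=\C$ and \cite{ABPTV} when $F=\R$. In the real case it can also be seen directly: on $S$, each rank one factor of the operator is an isomorphism multiplied by
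\[\int_{-\pi/2}^{\pi/2}(\cos\phi)^{q-1}\cos(\phi/2)\,d\phi=\sqrt{2\pi}\,\frac{\Gamma(q)}{\Gamma(q+\frac12)}\neq0,\qquad\operatorname{Re}q>0.\]

Consider the condition
\begin{equation}\label{eq:exc}
\lambda_i-\lambda_{i+1}=\tfrac12,\qquad\text{and also }\mu_i=\mu_{i+1}\text{ if }F=\C.
\end{equation}
The \emph{exceptional representations} of $\tilde G_m$ are the irreducible submodules $J^0(\mu,\lambda)$ for which \eqref{eq:exc} holds for all $i<m$. After a twist by a character of the determinant we may assume that $\lambda_i=-(i-1)/2$, and that $\mu=0$ if $F=\C$. We then call the representation \emph{normalized}.

\begin{lem}\label{lem:GK}
Let $\Omega$ be a $(\fg_n,K_n)$-module on which all contravariant forms are symmetric. Then $\dim\Hom_{\fg_n,K_n}(\pi\otimes\Omega,\C)\leq1$ for every irreducible $\pi$.
\end{lem}
\begin{proof}
The space in question is $\Hom_{\fg_n,K_n}(\Omega,\pi^\vee)$. Let $\ell_1,\ell_2$ be nonzero elements of it, and let $B$ be a nondegenerate contravariant form on $\pi^\vee$. By hypothesis $B(\ell_1\varphi,\ell_2\varphi')=B(\ell_1\varphi',\ell_2\varphi)$ for all $\varphi,\varphi'$. Since $\ell_1$ is onto, $\ell_1\varphi=0$ forces $\ell_2\varphi=0$. Schur's lemma now shows that $\ell_2$ is a multiple of $\ell_1$.
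\end{proof}

Let $E_{ij}\in\fg_m$ be the matrix units. For $F=\C$ we take them in the holomorphic summand of $\fg_m=\mathfrak{gl}_m(\C)\oplus\mathfrak{gl}_m(\C)$. Let $X_{ij}$ be the class of $E_{ij}$ in $\fg_m/\mathfrak k_m$. The symmetric algebra of $\fg_m/\mathfrak k_m$ is the polynomial ring $\C[X]$ in the entries of $X=(X_{ij})$. Here $X$ is a generic symmetric matrix for $F=\R$ and a generic matrix for $F=\C$.

Filter an exceptional representation $\theta$ with lowest type $S$ by the $\tilde K_m$-stable subspaces $U_d(\fg_m)S$, $d\geq 0$. Then $\gr\theta$ is a quotient of $\C[X]\otimes S$. We call $X$ the \emph{symbol matrix} of $\theta$.

\begin{lem}\label{lem:rel}
The element $\tr X$ and the entries of $X^2$ annihilate $\gr\theta$. If $F=\R$, then in addition
\begin{equation}\label{eq:dirac}
\sum_jX_{ij}\cdot(\gamma_je)=0\quad\text{in }\gr\theta\qquad(e\in S,\ 1\leq i\leq m).
\end{equation}
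\end{lem}
\begin{proof}
Twisting does not affect symbols, so let $\theta$ be normalized. The central element $\sum E_{ii}$ acts by a scalar, which gives the claim about $\tr X$. Every $f\in J(\mu,\lambda)$ satisfies
\[(E_{ii}f)(1)=\lambda_if(1),\qquad (E_{ij}f)(1)=0\quad(i<j).\]
Also, a $\tilde K_m$-stable subspace of $J(\mu,\lambda)$ whose members all vanish at $1$ is zero.

Let $F=\R$. The lowest type consists of the functions $f_e$, $e\in S$, with $f_e(k)=ke$ for $k\in\tilde K_m$. For $i\neq j$ the element $E_{ij}-E_{ji}$ acts on $S$ by $\frac12\gamma_i\gamma_j$. Thus $(E_{ij}f_e)(1)=\frac12\gamma_i\gamma_je$ for $i>j$, and
\[\sum_j(E_{ij}f_{\gamma_je})(1)=\Big(\lambda_i+\frac{i-1}2\Big)\gamma_ie=0.\]
By \eqref{eq:pin} the functions $\sum_jE_{ij}f_{\gamma_je}$ span a $\tilde K_m$-stable space, so they vanish. This proves \eqref{eq:dirac}. Hence the image of the operator $r_i=\sum_jX_{ij}\otimes\gamma_j$ on $\C[X]\otimes S$ maps to zero in $\gr\theta$. Finally $r_ir_k+r_kr_i=2(X^2)_{ik}$.

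Let $F=\C$, and let $f$ be the spherical vector with $f(1)=1$. The functions
\[f_{ik}=\sum_jE_{ij}E_{jk}f-\tfrac12E_{ik}f\]
span a $K_m$-stable space. For $i\neq k$, the function $f_{ik}$ is left invariant under $M_m$ and transforms on the right by a nontrivial character, so $f_{ik}(1)=0$. Using $E_{ij}E_{ji}=E_{ji}E_{ij}+E_{ii}-E_{jj}$ for $j<i$, we get
\[f_{ii}(1)=\lambda_i^2+\sum_{j<i}(\lambda_i-\lambda_j)-\frac{\lambda_i}2=\frac{(i-1)^2-i(i-1)+(i-1)}4=0.\]
So all $f_{ik}$ vanish, and $X^2$ annihilates $\gr\theta$.
\end{proof}

\section{Symmetry of invariant polynomials}\label{sec:inv}
Write $K=K_n$. Consider four matrices of indeterminates
\begin{equation}\label{eq:four}
x,\qquad\hat x=\begin{pmatrix}x'&u\\u^*&c\end{pmatrix},\qquad y,\qquad\hat y=\begin{pmatrix}y'&v\\v^*&c'\end{pmatrix}.
\end{equation}
Here $x,x',y,y'$ have size $n\times n$, while $u,v$ are columns and $u^*,v^*$ are rows. The star is only a label. Let $\cA$ be the graded commutative $\C$-algebra generated by the entries, with the following relations:
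\begin{itemize}
\item each of the four matrices has square zero and trace zero;
\item $x+x'=y+y'$;
\item if $F=\R$, each of the four matrices is symmetric.
\end{itemize}
An element $k\in K$ acts on $\cA$ by conjugating the four matrices by $k^t$ or $\operatorname{diag}(k^t,1)$. Let $\sigma$ be the involution of $\cA$ given entrywise by $x\leftrightarrow y^t$ and $\hat x\leftrightarrow\hat y^t$. Put
\[z=x+x'=y+y',\qquad a=x-x',\qquad b=y-y'.\]
The relations give $c=c'=-\tr z=\tr a=\tr b$ and $u^*u=v^*v=-c^2$. They also give $x'^2=-uu^*$, $x'u=-cu$ and $u^*x'=-cu^*$. Therefore
\begin{equation}\label{eq:az}
\begin{aligned}
az+za&=2uu^*,&a^2+z^2&=-2uu^*,&au&=(z+2c)u,&u^*a&=u^*(z+2c),\\
bz+zb&=2vv^*,&b^2+z^2&=-2vv^*,&bv&=(z+2c)v,&v^*b&=v^*(z+2c).
\end{aligned}
\end{equation}

\subsection{Scalar invariants}
\begin{thm}\label{thm:scalar}
The involution $\sigma$ fixes every element of $\cA^K$.
\end{thm}
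\begin{proof}
By the first fundamental theorem for $\mathrm O_n$ and $\GL_n$ (see \cite{Pr}), the algebra $\cA^K$ is generated by the elements $\tr w$ and $p^*wq$, where $p,q\in\{u,v\}$ and $w$ is a word in $z,a,b$. Let $w^\sigma$ be obtained by reversing $w$ and exchanging $a$ with $b$. Then $\sigma$ acts by
\[\tr w\mapsto\tr w^\sigma,\qquad u^*wu\leftrightarrow v^*w^\sigma v,\qquad v^*wu\mapsto v^*w^\sigma u,\qquad u^*wv\mapsto u^*w^\sigma v.\]
Let $\fm\subset\cA^K$ be the ideal of elements of positive degree, and let $\mathfrak o$ be the span of $\fm^2$ and all $p^*wq$. We show that $\sigma$ is trivial on $\mathfrak o/\fm^2$ and on $\fm/\mathfrak o$. Being an involution, it is then trivial on $\fm/\fm^2$, so $\cA^K$ has $\sigma$-fixed generators.

First we compute modulo $\fm^2$. Inserting $uu^*$ or $vv^*$ into $p^*wq$ produces an element of $\fm^2$, and so does multiplying by $c$. By \eqref{eq:az}, we may therefore anticommute $a$ and $b$ with $z$, and replace $a^2$ and $b^2$ by $-z^2$. We may also replace by $z$ a letter $a$ adjacent to $u$ or $u^*$, and a letter $b$ adjacent to $v$ or $v^*$. So $\mathfrak o/\fm^2$ is spanned by three kinds of elements, with $k,l\geq0$.

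\begin{enumerate}[(i)]
\item The elements $v^*z^k(ab)^lu$ and $u^*z^k(ba)^lv$. They are fixed, because $(ab)^\sigma=ab$, $(ba)^\sigma=ba$, and $z$ may be moved across words of even length in $a,b$.

\item The elements $u^*z^kb(ab)^lu$ and $v^*z^k(ab)^lav$. The involution sends the first to $(-1)^k$ times the second. Now $[z,ab]=2(uu^*b-avv^*)$, so
\begin{align*}
0=\tfrac12\tr\big(z^k[z,(ab)^{l+1}]\big)&=\sum_{i=0}^l\Big(u^*b(ab)^{l-i}z^k(ab)^iu-v^*(ab)^{l-i}z^k(ab)^iav\Big)\\
&\equiv(l+1)\Big((-1)^ku^*z^kb(ab)^lu-v^*z^k(ab)^lav\Big).
\end{align*}
Hence both elements are fixed.

\item The elements $u^*z^ku$ and $v^*z^kv$. For $k=0$ they lie in $\fm^2$. For $k\geq1$,
\[u^*z^ku\equiv u^*az^{k-1}u\equiv(-1)^{k-1}u^*z^{k-1}au\equiv(-1)^{k-1}u^*z^ku,\]
so $u^*z^ku\equiv0$ for even $k$. For odd $k$ we have $az^k+z^ka=2\sum_{i=0}^{k-1}(-1)^iz^iuu^*z^{k-1-i}$. Multiplying by $a$ and taking the trace gives
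\[-\tr z^{k+2}-2u^*z^ku=\tr(a^2z^k)=\sum_{i=0}^{k-1}(-1)^iu^*z^{k-1-i}az^iu\equiv k\,u^*z^ku.\]
Thus $u^*z^ku\equiv-\tr z^{k+2}/(k+2)$, which is fixed. The same applies to $v$.
\end{enumerate}

Next we compute modulo $\mathfrak o$. The space $\fm/\mathfrak o$ is spanned by traces $\tr(z^kw)$, where $w$ is an alternating word in $a,b$. If $w$ has even length, then $w^\sigma=w$ and the trace is fixed. Let $w$ have odd length. For $k\geq1$ we get $\tr(z^kw)=\tr(z^{k-1}wz)\equiv-\tr(z^kw)$, so the trace is zero modulo $\mathfrak o$. If $k=0$ and $w$ has length at least three, its first and last letters agree. Under the trace they combine to $-z^2$, and we are in the previous case. There remains $\tr a=\tr b=c$, which is fixed.
\end{proof}

\subsection{Invariants with values in a Clifford algebra}
Assume $F=\R$ for the rest of this section. Then $u^*=u^t$, $v^*=v^t$, and $z,a,b$ are symmetric.

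Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_n$, with the natural action of $K=\mathrm O(n)$. We also write $\xi_i$ for left multiplication by $\xi_i$, and $\partial_i$ for the dual contraction. Form the columns of operators $\xi$, $\partial$ and
\[\alpha=\xi+\partial,\qquad\beta=\xi-\partial.\]
Then $\End(\Lambda)$ is the Clifford algebra on the $\alpha_i$ and $\beta_i$, with anticommutators
\begin{equation}\label{eq:cl}
\{\alpha_i,\alpha_j\}=2\delta_{ij},\qquad\{\beta_i,\beta_j\}=-2\delta_{ij},\qquad\{\alpha_i,\beta_j\}=0.
\end{equation}
Give $\Lambda$ the $K$-invariant symmetric bilinear form for which the monomials $\xi_I$, $I\subset\{1,\dots,n\}$, are orthonormal. The adjoint of $\xi_i$ is $\partial_i$.

Put $\cB=\cA\otimes\End(\Lambda)$, and extend $\sigma$ to an anti-involution of $\cB$ by taking adjoints on the second factor. Let $\cR\subset\cB$ be the \emph{right} ideal generated by the entries of
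\begin{equation}\label{eq:R}
x\alpha,\qquad x'\beta+u,\qquad u^t\beta+c.
\end{equation}
Then $\sigma\cR$ is the left ideal generated by the entries of $y\alpha$, $-y'\beta+v$ and $-v^t\beta+c$. Both ideals are $K$-stable.

For $k\geq0$ let $D_k=\xi^tz^k\partial$, the derivation of $\cA\otimes\Lambda$ induced by $z^k$. The $D_k$ commute with each other and are fixed by $\sigma$. Let $\cD\subset\cB^K$ be the algebra generated by $\cA^K$ and the $D_k$. It is commutative, and by Theorem \ref{thm:scalar} it is fixed pointwise by $\sigma$.

\begin{thm}\label{thm:cliff}
We have $\cB^K\subset\cD+\cR+\sigma\cR$. In particular $\sigma$ acts trivially on $\big(\cB/(\cR+\sigma\cR)\big)^K$.
\end{thm}

The proof needs two lemmas. Let $\cU$ be the $\cA^K$-span of the elements $u^tz^k\xi$ and $u^tz^k\partial$ for $k\geq0$. Let $\cV=\sigma\cU$ be the corresponding span with $v$ in place of $u$.

\begin{lem}\label{lem:span}
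We have $\cB^K\subset\sum_{i,j\geq0}\cU^i\,\cD\,\cV^j+\cR+\sigma\cR$.
\end{lem}
\begin{proof}
Filter $\cB$ by the degree in the Clifford generators. The graded algebra $\bar\cB$ is the exterior algebra over $\cA$ on the $\alpha_i$ and $\beta_i$. The graded space of $\cR+\sigma\cR$ contains the ideal $\mathcal I$ generated by the entries of $x\alpha$, $y\alpha$, $x'\beta$, $y'\beta$. We claim that $(\bar\cB/\mathcal I)^K$ is generated over $\cA^K$ by the elements
\begin{equation}\label{eq:gens}
p^tz^kq,\qquad p\in\{u,v,\alpha,\beta\},\quad q\in\{\alpha,\beta\},\quad k\geq0.
\end{equation}

The invariant tensors of $\mathrm O(n)$ are spanned by complete contractions. So $(\bar\cB/\mathcal I)^K$ is generated over $\cA^K$ by the elements $p^twq$, with $p,q$ as in \eqref{eq:gens} and $w$ a word in $z,a,b$. We argue by induction on the number of letters $a,b$ in $w$. Since $a=2x-z=z-2x'$, and likewise for $b$, we have
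\[a\alpha\equiv b\alpha\equiv-z\alpha,\qquad a\beta\equiv b\beta\equiv z\beta\pmod{\mathcal I}.\]
Use \eqref{eq:az} to move the last letter $a$ or $b$ of $w$ to the right end, where it becomes $\pm z$. Each correction term is a multiple of $(p^tw_1u)(u^tz^jq)$ or $(p^tw_1v)(v^tz^jq)$, where $w_1$ has fewer letters $a,b$ than $w$. If $p\in\{u,v\}$, the first factor lies in $\cA^K$. Otherwise the induction hypothesis applies to it after transposition. This proves the claim.

In $\bar\cB$ we have $\alpha^tz^k\alpha=\beta^tz^k\beta=0$ and $\beta^tz^k\alpha=-\alpha^tz^k\beta$, because $z$ is symmetric. In $\cB$ we have $\alpha^tz^k\beta=\tr z^k-2D_k$. As $\bar\cB$ is supercommutative, every monomial in the elements \eqref{eq:gens} can be reordered so that it is the symbol of an element of some $\cU^i\cD\cV^j$. The lemma follows by induction on the Clifford degree, since taking $K$-invariants is exact.
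\end{proof}

\begin{lem}\label{lem:cayley}
Let $r$ be a formal variable. Then
\begin{equation}\label{eq:cayley}
\exp\Big(2\sum_{k\ \mathrm{odd}}\frac{r^k}{k}D_k\Big)\equiv1-2\sum_{k\geq0}r^{k+1}\,u^tz^k\partial\pmod{\cR[[r]]}.
\end{equation}
Moreover $\cU\subset\cD+\cR$.
\end{lem}
\begin{proof}
View $\cB$ as the endomorphism algebra of the free $\cA$-module $\cA\otimes\Lambda$. Let $\mathcal N$ be the sum of the images of the operators \eqref{eq:R}. By freeness, an endomorphism lies in $\cR$ if and only if its image lies in $\mathcal N$. Adding the first two columns in \eqref{eq:R} shows that
\begin{equation}\label{eq:sum}
\text{the entries of }\ z\xi+a\partial+u\ \text{ lie in }\cR.
\end{equation}

Let $\Lambda'$ be a second exterior algebra, on $\eta_1,\dots,\eta_n$. We work in the ordinary tensor product $\cA\otimes\Lambda\otimes\Lambda'$, so the $\eta_i$ \emph{commute} with the $\xi_j$ and $\partial_j$. Congruences are taken modulo $\mathcal N\otimes\Lambda'$, which is stable under left multiplication by $\cA\otimes\Lambda'$. Define the operators
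\[\kappa=\sum_i\xi_i\eta_i,\qquad\zeta=\sum_{i,j}z_{ij}\xi_j\eta_i,\qquad\delta=\sum_{i,j}a_{ij}\partial_j\eta_i,\qquad\psi=\sum_iu_i\eta_i.\]
The products $\xi_j\eta_i$ commute with each other, and $\psi^2=0$. By \eqref{eq:sum}, the image of $\zeta+\delta+\psi$ is congruent to zero. For any matrix $w$ over $\cA$,
\[[\delta,\xi^tw\eta]=\sum_{i,j,l,k} a_{ij}w_{lk}\{\partial_j,\xi_l\}\eta_i\eta_k=\eta^taw\eta.\]
Hence $[\delta,\kappa]=0$, since $a$ is symmetric. Also $\omega:=[\delta,\zeta]=\eta^taz\eta$ is nilpotent and commutes with all the operators above.

Let $\Phi(r)=\exp(\kappa+r\zeta)\cdot1$, which is a polynomial in $r$. Then $\delta\Phi=r\omega\Phi$, and so
\[\frac{d\Phi}{dr}=\zeta\Phi\equiv-(\psi+r\omega)\Phi.\]
It follows that the derivative of $\exp(r^2\omega/2)(1+r\psi)\Phi(r)$ is congruent to zero. Comparing the values at $r$ and $-r$ gives $(1+r\psi)\Phi(r)\equiv(1-r\psi)\Phi(-r)$, that is,
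\begin{equation}\label{eq:Phi}
\Phi(r)\equiv(1-2r\psi)\Phi(-r).
\end{equation}

For a matrix $g$, let $\Lambda(g)$ be the algebra endomorphism of the exterior algebra induced by $g$. We have
\[\exp(\xi^tg\eta)=\sum_I\big(\Lambda(g)\xi_I\big)\eta_I,\qquad\partial_j\exp(\xi^tg\eta)=(g\eta)_j\exp(\xi^tg\eta).\]
Both formulas are immediate for $g=1$, and the general case follows by substitution. Since $\Phi(\pm r)=\exp(\xi^t(1\pm rz)\eta)$, the second formula gives $\psi\Phi(-r)=u^t(1-rz)^{-1}\partial\,\Phi(-r)$. Comparing the coefficients of each $\eta_I$ in \eqref{eq:Phi}, we obtain
\[\Lambda(1+rz)-\big(1-2r\,u^t(1-rz)^{-1}\partial\big)\Lambda(1-rz)\in\cR[[r]].\]
Multiply on the right by $\Lambda(1-rz)^{-1}$. Because $\log\frac{1+rz}{1-rz}=2\sum_{k\ \mathrm{odd}}r^kz^k/k$, the result is \eqref{eq:cayley}.

The left side of \eqref{eq:cayley} has coefficients in $\cD$, so $u^tz^k\partial\in\cD+\cR$ for all $k$. The last element of \eqref{eq:R} gives $u^t\xi\equiv u^t\partial-c$ modulo $\cR$. For $k\geq1$, \eqref{eq:sum} gives
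\[u^tz^k\xi\equiv-u^tz^{k-1}a\,\partial-u^tz^{k-1}u\pmod{\cR}.\]
By \eqref{eq:az}, the row $u^tz^{k-1}a$ is an $\cA^K$-linear combination of the rows $u^tz^j$. Thus $u^tz^k\xi\in\cD+\cR$ for all $k$ as well.
\end{proof}

\begin{rem}
If the $D_k$ are regarded as power sums, the left side of \eqref{eq:cayley} is the classical generating series of the one-row Schur $Q$-functions \cite[III.8]{Mac}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:cliff}]
We have $[D_k,u^tz^l\xi]=u^tz^{k+l}\xi$ and $[D_k,u^tz^l\partial]=-u^tz^{k+l}\partial$. Hence $\cD\,\cU\subset\cU\cD$. Since $\cR$ is a right ideal, Lemma \ref{lem:cayley} and induction on $i$ give
\[\cU^i\subset(\cD+\cR)\,\cU^{i-1}\subset\cU^{i-1}\cD+\cR\subset\cD+\cR.\]
Applying $\sigma$ gives $\cV^j\subset\cD+\sigma\cR$. Therefore $\cU^i\cD\cV^j\subset\cD\cV^j+\cR\subset\cD+\sigma\cR+\cR$, and Lemma \ref{lem:span} completes the proof.
\end{proof}

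\section{Proof of Theorem \ref{thm:sym}}\label{sec:sym}
Let $F$ be $\R$ or $\C$ again. Since $\det g^t=\det g$, twisting by a character does not change the contravariant forms. So we may assume that $\theta$ and $\theta'$ are normalized. Let $S$ and $S'$ be their lowest types, and put $\Omega=\theta\otimes\theta'$ and $T=S\otimes S'$.

Let $k\in K$ act on $\Omega\otimes\Omega$ by $k\otimes(k^t)^{-1}$. Let $\cC$ be the quotient of $\Omega\otimes\Omega$ by the images of the operators
\[Z\otimes1-1\otimes Z^t\quad(Z\in\fg_n),\qquad k\otimes(k^t)^{-1}-1\quad(k\in K).\]
Contravariant forms on $\Omega$ are the linear forms on $\cC$. We must show that the flip of the two copies of $\Omega$ acts trivially on $\cC$. The filtrations of \S\ref{sec:prelim} induce an exhaustive filtration of $\cC$, indexed by $d\geq0$ and preserved by the flip. Since the flip is an involution, it suffices to show that it acts trivially on $\gr\cC$.

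Let $x,\hat x$ be the symbol matrices of $\theta,\theta'$ in the first copy of $\Omega$. Let $y,\hat y$ be the \emph{transposes} of the symbol matrices in the second copy. Then $K$ acts on these four matrices as in \S\ref{sec:inv}, and the flip acts by $\sigma$. The symbol of $E_{ij}\otimes1-1\otimes E_{ji}$ is $(x+x'-y-y')_{ij}$. Together with Lemma \ref{lem:rel}, this gives a surjection
\begin{equation}\label{eq:surj}
\cA\otimes T\otimes T\longrightarrow\gr\cC
\end{equation}
which is compatible with the flips. As $K$ is compact and acts trivially on $\gr\cC$, the $K$-fixed vectors already map onto $\gr\cC$.

If $F=\C$, then $T$ is the trivial representation, and Theorem \ref{thm:scalar} finishes the proof.

Let $F=\R$. For $1\leq i\leq n$ define operators on $T$ by
\[\alpha_i=\gamma_i\otimes\gamma_{n+1},\qquad\beta_i=1\otimes\gamma_i\gamma_{n+1}.\]
They satisfy \eqref{eq:cl}, and $\dim T=2^{\lfloor n/2\rfloor+\lfloor(n+1)/2\rfloor}=2^n$. So $T$ can be identified with $\Lambda$ as a module for the Clifford algebra \eqref{eq:cl}. By \eqref{eq:pin}, both $\alpha$ and $\beta$ transform under $K$ by the standard representation, because the two factors $\det(k)$ cancel. Hence the actions of $K$ on $T$ and on $\Lambda$ differ by a character, whose square is trivial. The bilinear form on $\Lambda$ now gives a $K$-equivariant identification $T\otimes T=\End(\Lambda)$. Under it, operators on the first factor act by left multiplication, and the flip becomes the adjoint. Thus the source of \eqref{eq:surj} is $\cB$, with the anti-involution $\sigma$.

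By \eqref{eq:dirac} for the first copy of $\Omega$, the map \eqref{eq:surj} kills the right ideal generated by
\[\sum_{j\leq n}x_{ij}\gamma_j\otimes1,\qquad1\otimes\Big(\sum_{j\leq n}x'_{ij}\gamma_j+u_i\gamma_{n+1}\Big),\qquad1\otimes\Big(\sum_{j\leq n}u_j\gamma_j+c\gamma_{n+1}\Big).\]
Right multiplication by the invertible element $1\otimes\gamma_{n+1}$ turns these into the elements \eqref{eq:R}. So \eqref{eq:surj} kills $\cR$, and by symmetry it kills $\sigma\cR$. By Theorem \ref{thm:cliff}, the flip acts trivially on $\gr\cC$. This proves Theorem \ref{thm:sym}. \qed

\section{The induced case}\label{sec:induced}
Let $n\geq2$ and $L=G_{n-1}\times G_1$. Let $(\mu,\lambda)$ be inducing data for $\tilde G_n$ which satisfy \eqref{eq:exc} for $i\leq n-2$. Fix $\mu$ and $\lambda_1$, and regard
\[s=\lambda_{n-1}-\lambda_n\]
as a variable. By Theorem \ref{thm:std}(i), the principal series of $\tilde L$ with these data has a unique irreducible submodule. This is an exceptional representation of $\tilde L$, and inducing it to $\tilde G_n$ gives a submodule $I(s)\subset J(\mu,\lambda)$. Up to a twist and an affine change of $s$, these are the families used in \cite{BG}.

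The functions in the lowest type of $J(\mu,\lambda)$ restrict on $\tilde L$ to functions in the lowest type for $\tilde L$. So $I(s)$ contains the lowest type of $J(\mu,\lambda)$, and $I^0(s)=J^0(\mu,\lambda)$.

\begin{prop}\label{prop:quot}
For every $s$, the $(\fg_n,\tilde K_n)$-module $I^0(s)$ is a quotient of an exceptional representation of $\tilde G_{n+1}$.
\end{prop}
\begin{proof}
After a twist we may assume that $\lambda_1=0$, and that $\mu_1=0$ if $F=\C$. Let $\theta'$ be a normalized exceptional representation of $\tilde G_{n+1}$, with lowest type $S'$ and symbol matrix $\hat x$ as in \eqref{eq:four}.

We first find generators of $\theta'$ over $U(\fg_n)$. On $\gr\theta'$ we have $c=-\tr x'$.
\begin{itemize}
\item Let $F=\R$. By \eqref{eq:dirac}, $u_iS'\subset\sum_jx'_{ij}S'$. So $\gr\theta'=\C[x']S'$ and $\theta'=U(\fg_n)S'$. Put $W=S'$ and $V=\theta'$.
\item Let $F=\C$. Since $uu^*=-x'^2$, we have $\gr\theta'=\C[x'](\C[u]+\C[u^*])S'$. For $k\geq0$, let $W_k$ and $W_{-k}$ be obtained by applying to $S'$ the homogeneous polynomials of degree $k$ in the $E_{i,n+1}$ and in the $E_{n+1,i}$ respectively, where $i\leq n$. Each $W_k$, $k\in\Z$, is a quotient of the irreducible representation of $K_n$ with extremal weight $(0,\dots,0,k)$. The action of the center of $K_n$ shows that $\theta'=\bigoplus_kU(\fg_n)W_k$. Put $W=W_{\mu_n}$ and $V=U(\fg_n)W$.
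\end{itemize}
In both cases $V$ is a direct summand of $\theta'$ generated by the finite dimensional $\tilde K_n$-module $W$. Every constituent of $W$ which occurs in $J(\mu,\lambda)$ is the lowest type. For $F=\R$ this is because nonisomorphic simple $C_n$-modules remain nonisomorphic on $\tilde M_n$. Hence any nonzero map $V\to J(\mu,\lambda)$ has image $J^0(\mu,\lambda)$, and it remains to construct one.

Let $Q$ be the largest quotient of $V/\mathfrak n_nV$ on which the Lie algebra of $M_{n-1}A_{n-1}$ acts by the character prescribed by $(\mu,\lambda)$. Let $H=\operatorname{diag}(0,\dots,0,1)\in\mathfrak a_n$. The Iwasawa decomposition gives $V=U(\mathfrak n_n)U(\mathfrak a_n)W$, so $Q$ is a finitely generated $\C[H]$-module.

We claim that $\dim Q=\infty$. Restrict the functions in $V$ to the preimage of the lower right block $G_2\subset G_{n+1}$. The group $N_n$ lies in the unipotent radical of the parabolic subgroup of type $(1,\dots,1,2)$. The group $M_{n-1}A_{n-1}$ commutes with this block, and the inducing data of $\theta'$ agree with $(\mu,\lambda)$ on its Lie algebra. So the restriction map factors through $Q$.

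If $F=\R$, its image is a nonzero $\mathfrak{sl}_2$-module whose $\mathfrak{so}_2$-weights lie in $\frac12+\Z$. Such a module is infinite dimensional. If $F=\C$, the restrictions of the functions in $\theta'$ form a nonzero submodule of a spherical principal series of $\GL_2(\C)$ whose normalized inducing characters have ratio $|\cdot|^{-1/2}$. This principal series is irreducible. So the image of $V$ is a full weight space for the circle $\operatorname{diag}(\mathrm U(1),1)$ in the $\mathrm U(2)$-finite functions on $\mathbb P^1(\C)$, which is again infinite dimensional. The claim follows.

Thus $Q$ has positive rank over $\C[H]$, and $Q/(H-h)Q\neq0$ for every $h\in\C$. Choose $h$ so that $\mathfrak a_n$ acts on this quotient by the character attached to $\lambda$. If $F=\C$, then $M_n$ acts on it by $\mu$. If $F=\R$, it is a genuine representation of $\tilde M_n$, so it contains $\mu$ or $\mu\otimes\operatorname{sgn}\det$. In the second case we replace $\theta'$ by its twist by $\operatorname{sgn}\det$, which is again normalized exceptional. Theorem \ref{thm:std}(ii) now provides a nonzero map $V\to J(\mu,\lambda)$.
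\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m=n+1$, combine Theorem \ref{thm:sym} with Lemma \ref{lem:GK}. Let $m=n$. If $n=1$, all three representations are one dimensional. If $n\geq2$, then $\theta'$ has the form $I^0(\frac12)$, and Proposition \ref{prop:quot} reduces the statement to the case $m=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
The bound follows from Proposition \ref{prop:quot} and Theorem \ref{thm:main}. Clearly $I^0(s)=I(s)$ when $I(s)$ is irreducible.

By Theorem \ref{thm:std}(i) for $\tilde L$, the module $I(s)$ is a quotient of the principal series obtained by reversing the first $n-1$ normalized exponents. This principal series has the same lowest type. The successive differences of its normalized exponents are $\frac12,\dots,\frac12,s-\frac n2$. For $\operatorname{Re}s>n/2$ it is therefore generated by its lowest type, and so is $I(s)$.

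Finally, realize all $I(s)$ on one space of functions on $\tilde K_n$. The action of $U(\fg_n)$ is polynomial in $s$. Fix $s_0$ with $\operatorname{Re}s_0>n/2$. Each isotypic subspace of $I(s_0)$ has a basis obtained from the lowest type by applying elements of $U(\fg_n)$, adding, and projecting to that subspace. The same expressions give a basis for all $s$ outside the zero set of a nonzero polynomial. There are countably many $\tilde K_n$-types, so $I^0(s)=I(s)$ outside a countable set.
\end{proof}

\section{Self-duality}\label{sec:dual}
Let $\theta,\theta'$ be as in Theorem \ref{thm:dual}, and put $\Omega_0=\theta\otimes\theta'$. The inducing data of both representations satisfy $\sum\lambda_i=0$, and $\mu=0$ if $F=\C$. We now use the inverse in place of the transpose.

\begin{prop}\label{prop:inv}
Every $(\fg_n,K_n)$-invariant bilinear form on $\Omega_0$ is symmetric.
\end{prop}
\begin{proof}
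Let $\cC_0$ be the space of $(\fg_n,K_n)$-coinvariants of $\Omega_0\otimes\Omega_0$, filtered as in \S\ref{sec:sym}. Denote the symbol matrices by $x,x'$ in the first copy and by $-y,-y'$ in the second. They satisfy the relations of the quotient $\cA_0$ of $\cA$ in which $u,u^*,v,v^*,c$ vanish. The flip acts on $\cA_0$ by
\[z\mapsto-z,\qquad a\mapsto-b,\qquad b\mapsto-a.\]

In $\cA_0$ the matrices $a,b$ anticommute with $z$, and $a^2=b^2=-z^2$. So $\cA_0^K$ is generated by the traces $\tr(z^kw)$ with $w$ alternating in $a,b$. Those with $w$ of odd length vanish, by the last paragraph of the proof of Theorem \ref{thm:scalar}. For $l\geq1$, moving one letter around the trace gives $\tr(z^k(ab)^l)=(-1)^k\tr(z^k(ba)^l)$, so these traces are fixed by the flip. Finally $\tr z=0$, and for odd $k\geq3$ we have $\tr z^k=-\tr(z^{k-2}a^2)=0$, since $a$ anticommutes with $z^{k-2}$. Hence the flip fixes $\cA_0^K$. This settles the case $F=\C$.

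Let $F=\R$. The lowest type of $\theta'$ is a quotient, as a $C_n$-module, of a simple $C_{n+1}$-module. The construction of \S\ref{sec:sym} therefore gives a $K$-invariant surjection $\cA_0\otimes\End(\Lambda)\to\gr\cC_0$ which kills the images of $\cR$ and $\sigma\cR$. By Theorem \ref{thm:cliff}, the image of $\cD$ is all of $\gr\cC_0$. Setting $u=0$ in \eqref{eq:cayley} and taking the logarithm shows that $D_k$ lies in the image of $\cR$ for odd $k$. Since $\cD$ is commutative, $\gr\cC_0$ is spanned by the images of monomials in the $D_k$ with $k$ even, with coefficients in $\cA_0^K$. These are fixed by the flip.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\tau(g)=(g^t)^{-1}$. For $F=\R$, lift $\tau$ to the Cartan involution of $\tilde G_n$, which fixes $\tilde K_n$ pointwise. Twisting by $\tau$ and conjugating by the longest Weyl element takes $J(\mu,\lambda)$ to $J(\mu,(-\lambda_n,\dots,-\lambda_1))$. For the data of $\theta$ and $\theta'$ this is $J(\mu,\lambda)$ again. Theorem \ref{thm:std}(i) then gives $\Omega_0^\tau\cong\Omega_0$.

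By assumption there is a surjection $\ell_1\colon\Omega_0\to\pi^\vee$. Twisting by $\tau$ and using Theorem \ref{thm:std}(iii), we get a surjection $\ell_2\colon\Omega_0\to\pi$. The invariant form $\langle\ell_1\varphi,\ell_2\varphi'\rangle$ has left kernel $\ker\ell_1$ and right kernel $\ker\ell_2$. It is symmetric by Proposition \ref{prop:inv}, so the two kernels coincide and $\pi\cong\pi^\vee$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABPTV} J. Adams, D. Barbasch, A. Paul, P. Trapa and D. Vogan, \emph{Unitary Shimura correspondences for split real groups}, J. Amer. Math. Soc. \textbf{20} (2007), 701--751.
\bibitem{AG} A. Aizenbud and D. Gourevitch, \emph{Multiplicity one theorem for $(\GL_{n+1}(\R),\GL_n(\R))$}, Selecta Math. \textbf{15} (2009), 271--294.
\bibitem{AGS} A. Aizenbud, D. Gourevitch and E. Sayag, \emph{$(\GL_{n+1}(F),\GL_n(F))$ is a Gelfand pair for any local field $F$}, Compos. Math. \textbf{144} (2008), 1504--1524.
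\bibitem{BG} D. Bump and D. Ginzburg, \emph{Symmetric square $L$-functions on $\GL(r)$}, Ann. of Math. \textbf{136} (1992), 137--205.
\bibitem{CS} F. Chen and B. Sun, \emph{Uniqueness of twisted linear periods and twisted Shalika periods}, Sci. China Math. \textbf{63} (2020), 1--22.
\bibitem{CSW} F. Chen, B. Sun and Y. Weng, \emph{Vector-valued Gelfand--Kazhdan criterion}, arXiv:2601.23199.
\bibitem{Du} M. Duflo, \emph{Repr\'esentations irr\'eductibles des groupes semi-simples complexes}, Lecture Notes in Math. \textbf{497}, Springer, 1975, 26--88.
\bibitem{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, Lie groups and their representations (Budapest, 1971), Halsted, 1975, 95--118.
\bibitem{Kab} A. C. Kable, \emph{The tensor product of exceptional representations on the general linear group}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 741--769.
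\bibitem{Kap} E. Kaplan, \emph{The characterization of theta-distinguished representations of $\GL(n)$}, Israel J. Math. \textbf{222} (2017), 551--598.
\bibitem{KP} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES \textbf{59} (1984), 35--142.
\bibitem{LX} Y. Li and J. Xiao, \emph{Uniqueness of twisted linear periods over Archimedean division algebras}, arXiv:2610.19875.
\bibitem{LXY} Y. Li, J. Xiao and J. Yu, \emph{Regularity and the Gelfand property for complex symmetric pairs}, arXiv:2608.18928.
\bibitem{Lu} H. Lu, \emph{Multiplicity one for the pair $(\GL_n(D),\GL_n(E))$}, arXiv preprint, 2021.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.
\bibitem{Sa} G. Savin, \emph{On the tensor product of theta representations of $\GL_3$}, Pacific J. Math. \textbf{154} (1992), 369--380.
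\bibitem{SZ} B. Sun and C.-B. Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. \textbf{175} (2012), 23--44.
\bibitem{Ta} S. Takeda, \emph{The twisted symmetric square $L$-function of $\GL(r)$}, Duke Math. J. \textbf{163} (2014), 175--266.
\bibitem{Wa} N. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.
\bibitem{Ya} S. Yamana, \emph{Local symmetric square $L$-factors of representations of general linear groups}, Pacific J. Math. \textbf{286} (2017), 215--256.
\end{thebibliography}

\end{document}
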